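\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\newcommand{\Pont}{\mathop{\mbox{\Large$\ast$}}\limits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title{Cycle Relations on Jacobians from the Whitney Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the relations of Herbaut and van der Geer--Kouvidakis
on the Jacobian of a curve $C$ with a $g^r_d$. For $n>d$ a Chern class of the
secant bundle on $C^n$ vanishes. We push it forward along the map
$(x_1,\ldots,x_n)\mapsto k_1x_1+\cdots+k_nx_n$, and the relation appears as the
coefficient of $k_1\cdots k_n$. The argument works in every characteristic and
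allows base points.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed
field, and let $J$ be its Jacobian. Denote by $A(J)$ the group of cycles on $J$
with rational coefficients modulo algebraic equivalence, and by $\ast$ its
Pontryagin product. By Beauville's decomposition \cite{B}, the class of the
Abel--Jacobi image of $C$ is a sum $[C]=C_{(0)}+\cdots+C_{(g-1)}$ of
one-dimensional classes with $k^*C_{(j)}=k^{2g-2-j}C_{(j)}$, where $k$ stands for
multiplication by an integer on $J$. We set $C_{(j)}=0$ for $j<0$ and for
$j\geq g$.

A linear system on $C$ imposes relations on these classes. For a pencil of
degree $d$, Colombo and van Geemen \cite{CvG} obtained $C_{(j)}=0$ for
$j\geq d-1$. Systems of higher dimension were treated by Herbaut \cite{H}, and
then by van der Geer and Kouvidakis \cite[Thm.~1.1]{GK}, who proved the following
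statement for systems without base points.

\begin{theorem}\label{MainThm}
Suppose that $C$ carries a $g^r_d$ with $r\geq 1$, possibly with base points.
Then for all $N\geq d-2r+1$ one has in $A(J)$
\[
\sum_{\substack{a_1+\cdots+a_r=N\\ a_1,\ldots,a_r\geq 0}}
(a_1+1)!\cdots(a_r+1)!\; C_{(a_1)}\ast\cdots\ast C_{(a_r)}=0 .
\]
\end{theorem}

We know of three earlier approaches. Herbaut computes the classes of the
truncations of the linear system, using the general position theorem and an
induction with Stirling numbers. His relations have a different shape, and
Zagier's appendix to \cite{GK} converts them into the ones above. Van der Geer
and Kouvidakis apply Grothendieck--Riemann--Roch to powers of the Poincar\'e
bundle, pass from Chern characters to Chern classes, isolate a leading term, and
invert the Fourier transform. Moonen \cite{M} lifted the relations to rational
equivalence by this method; see also \cite{FH}. Finally, Moonen and Polishchuk
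\cite[\S 9]{MP} derive the relations by a short calculation, which rests on the
structure theory for the Chow homology of the symmetric powers of $C$ developed
in \cite{P} and \cite{MP}.

This note gives a direct proof that needs none of these tools. We write down
the Chern class of one vector bundle on $C^n$ by the Whitney formula, push it to
$J$ with an independent integer weight on each of the $n$ points, and read off the
multilinear term in the weights. That term is a nonzero multiple of the sum in
the theorem. The only input about cycles on $J$ is the definition of the
$C_{(j)}$.

The ingredients have a history. The bundle is the pull back to $C^n$ of the
classical secant bundle \cite{Mat}. The vanishing of its Chern classes for $n>d$
is, for the canonical system, the source of Faber's relations on the moduli space
of curves \cite{Fa}. Proposition~\ref{chernprop} is an elementary analogue for
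curves of a formula of Lehn \cite{L}, and its coefficients also occur in Herbaut's
formulas for $n\leq d$. The use of more than $d$ points goes back to \cite{MP},
and a single variable weight is used in \cite{GK}. Taking the multilinear term is
akin to passing to the modified diagonals of Gross and Schoen \cite{GS}, which
were linked to the case $r=1$ by Voisin \cite{V} and by Moonen and Yin \cite{MY}.
What we add is the observation that Faber's vanishing argument, combined with
independent weights, gives the theorem at once.

\section{Preliminaries}

We may assume $g\geq 1$. Fix an Abel--Jacobi embedding $\iota\colon C\to J$. The
$g^r_d$ is given by a line bundle $L=\OO_C(D)$ of degree $d$ and a subspace
$V\subseteq H^0(C,L)$ of dimension $r+1$. We write $1+D\in CH(C)$ for the sum of
the fundamental class and the class of $D$.

For $k\geq 1$ we have $k_*k^*=k^{2g}$ on $A(J)$, so that
$k_*C_{(j)}=k^{j+2}C_{(j)}$. As all points of $J$ are algebraically equivalent,
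it follows that
\begin{equation}\label{weights}
k_*\iota_*(1+D)=d\,[0]+\sum_{j\geq 0}k^{j+2}\,C_{(j)}\qquad\text{in } A(J).
\end{equation}
By definition, $z_1\ast\cdots\ast z_s$ is the push forward of
$z_1\times\cdots\times z_s$ under the addition map $J^s\to J$.

On $C^n$ let $D_i$ be the pull back of $D$ from the $i$th factor, and let
$\Delta_{ij}$ be the divisor $x_i=x_j$. A partition $P$ of the set
$\{1,\ldots,n\}$ into $|P|$ non-empty blocks gives a diagonal embedding
\[
\delta_P\colon C^P\to C^n,\qquad (y_B)_{B\in P}\mapsto (x_1,\ldots,x_n),
\quad\text{where $x_i=y_B$ for $i\in B$}.
\]
We denote by $(1+D)^{\times P}\in CH(C^P)$ the exterior product of one copy of
$1+D$ for each block.

Let $p$ and $q$ be the projections of $C^n\times C$ to $C^n$ and to $C$. Let
$\Gamma_i\subset C^n\times C$ be the graph of the $i$th coordinate, and put
\[
Z_i=\Gamma_1+\cdots+\Gamma_i,\qquad E_i=p_*(q^*L|_{Z_i}),\qquad E=E_n ,
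\]
with $Z_0=\emptyset$ and $E_0=0$. The divisor $Z_i$ is finite and flat of degree
$i$ over $C^n$. Hence $E_i$ is a vector bundle of rank $i$, with fibre
$H^0(L|_{x_1+\cdots+x_i})$ at $(x_1,\ldots,x_n)$.

We use two properties of Chern classes \cite[Thm.~3.2]{Fu}: the total Chern
class is multiplicative in short exact sequences of vector bundles (the Whitney
formula), and $c_m$ vanishes on bundles of rank less than $m$.

\section{The Proof}

There is nothing to prove for $N<0$. For $N\geq 0$ put $n=N+2r$ and $n_i=a_i+2$.
Since $C_{(-1)}=0$, the assertion of the theorem becomes
\begin{equation}\label{goal}
\sum_{\substack{n_1+\cdots+n_r=n\\ n_1,\ldots,n_r\geq 1}}
(n_1-1)!\cdots(n_r-1)!\; C_{(n_1-2)}\ast\cdots\ast C_{(n_r-2)}=0
\qquad\text{for } n>d .
\end{equation}
We shall obtain it from the following formula, in which $P$ runs over all
partitions of $\{1,\ldots,n\}$.

\begin{proposition}\label{chernprop}
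The total Chern class of $E$ in $CH(C^n)$ is
\[
c(E)=\sum_P \mu(P)\;\delta_{P*}\bigl((1+D)^{\times P}\bigr),
\qquad\text{where}\quad
\mu(P)=(-1)^{n-|P|}\prod_{B\in P}(|B|-1)!\, .
\]
\end{proposition}

\begin{proof}
Tensor the exact sequence
\[
0\to\OO(-Z_{i-1})|_{\Gamma_i}\to\OO_{Z_i}\to\OO_{Z_{i-1}}\to 0
\]
with $q^*L$ and apply $p_*$, which preserves exactness because $Z_i$ is finite
over $C^n$. On $\Gamma_i\cong C^n$ the bundle $q^*L$ restricts to $\OO(D_i)$, and
for $j<i$ the divisor $\Gamma_j$ restricts to $\Delta_{ij}$. So $E_i\to E_{i-1}$
is surjective with kernel $\OO(D_i-\sum_{j<i}\Delta_{ij})$, and the Whitney
formula gives
\[
c(E)=\prod_{i=1}^n\Bigl((1+D_i)-\sum_{j<i}\Delta_{ij}\Bigr).
\]

Multiply this out, keeping each $1+D_i$ together. A term arises by choosing, for
$i=1,\ldots,n$ in turn, either $1+D_i$ or one $-\Delta_{ij}$ with $j<i$. In the
first case let $i$ start a new block, and in the second let $i$ join the block of
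$j$. This builds a partition $P$. Each of the $n-|P|$ chosen equations $x_i=x_j$
expresses a new coordinate in terms of an earlier one, so the chosen diagonals
meet transversally in $\delta_P(C^P)$. There is exactly one factor $1+D_i$ for
each block. By the projection formula the term therefore equals
$(-1)^{n-|P|}\delta_{P*}\bigl((1+D)^{\times P}\bigr)$.

To obtain a given $P$, the smallest element of each block must start it, and for
$m\geq 2$ the $m$th smallest may be attached to any of its $m-1$ predecessors in
the block. Thus $P$ occurs $\prod_{B\in P}(|B|-1)!$ times.
\end{proof}

The space of sections $V$ enters only through the next lemma.

\begin{lemma}\label{vanishing}
If $n>d$, the components of $c(E)$ of dimension at most $r$ vanish.
\end{lemma}

\begin{proof}
A nonzero section of $L$ cannot vanish on a divisor of degree $n>d$. Hence the
evaluation map $V\otimes\OO_{C^n}\to E$ is injective on every fibre. Its cokernel
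$Q$ is a vector bundle of rank $n-r-1$, and $c_m(E)=c_m(Q)=0$ for $m\geq n-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $n>d$. For $\mathbf k=(k_1,\ldots,k_n)\in\ZZ_{\geq 1}^n$ define
\[
u_{\mathbf k}\colon C^n\to J,\qquad
(x_1,\ldots,x_n)\mapsto k_1\iota(x_1)+\cdots+k_n\iota(x_n),
\]
and write $k_B=\sum_{i\in B}k_i$. The map $u_{\mathbf k}\circ\delta_P$ sends
$(y_B)$ to $\sum_B k_B\,\iota(y_B)$. So Proposition~\ref{chernprop} and
\eqref{weights} give
\begin{equation}\label{push}
u_{\mathbf k*}\,c(E)=\sum_P\mu(P)\Pont_{B\in P}
\Bigl(d\,[0]+\sum_{j\geq 0}k_B^{\,j+2}\,C_{(j)}\Bigr).
\end{equation}
The right hand side is a polynomial in $k_1,\ldots,k_n$ with coefficients in the
$\QQ$-vector space $A(J)$. By Lemma~\ref{vanishing} its $r$-dimensional component
vanishes at every point of $\ZZ_{\geq 1}^n$. Hence the $r$-dimensional component
of each of its coefficients is zero.

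Take the coefficient of $k_1k_2\cdots k_n$. Different blocks involve disjoint
sets of variables, so from the factor indexed by $B$ we need the coefficient of
$\prod_{i\in B}k_i$. This monomial occurs only in the term with $j+2=|B|$, and its
coefficient is $|B|!\,C_{(|B|-2)}$ (which is zero if $|B|=1$). In particular, $P$
contributes a class of dimension $|P|$. In dimension $r$ we find, after dropping
the sign $(-1)^{n-r}$,
\[
\sum_{|P|=r}\ \Pont_{B\in P}\Bigl((|B|-1)!\;|B|!\;C_{(|B|-2)}\Bigr)=0 .
\]
Now number the blocks in all possible ways, which multiplies the sum by $r!$.
There are $n!/(n_1!\cdots n_r!)$ partitions into numbered blocks of sizes
$n_1,\ldots,n_r$. The factors $|B|!$ cancel against this denominator, and what
remains is $n!$ times the relation \eqref{goal}.
\end{proof}

\begin{remark}
Algebraic equivalence was used only in \eqref{weights}, so the same proof yields
relations modulo rational equivalence, of the kind obtained in \cite{M} and
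\cite{MP}. In $CH(J)_{\QQ}$ Beauville's decomposition reads
$\iota_*[C]=\sum_{j\geq 0}C_{(j)}$ and $\iota_*D=\sum_{j\geq 0}D_{(j)}$, with
$k_*C_{(j)}=k^{j+2}C_{(j)}$ and $k_*D_{(j)}=k^jD_{(j)}$. In \eqref{push} one
replaces $d\,[0]$ by $\sum_j k_B^{\,j}D_{(j)}$, and the block $B$ then contributes
$|B|!\,(C_{(|B|-2)}+D_{(|B|)})$ to the multilinear term. Numbering the blocks as
before, we conclude that for $n>d$ the coefficient of $t^n$ in
\[
\exp\Bigl(-\sum_{m\geq 1}(m-1)!\,\bigl(C_{(m-2)}+D_{(m)}\bigr)\,t^m\Bigr)
\]
has no components of dimension at most $r$. Here the exponential is taken with
respect to the Pontryagin product.
\end{remark}

\end{document}
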